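\documentclass{article}
\usepackage{amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A short proof of unique ergodicity for cocycles on approximately proper equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a cocycle of bounded distortion on an approximately proper equivalence relation is, under a mixing hypothesis, the Radon-Nikodym derivative of exactly one probability measure. The proof consists of a one-sided inequality, applied after subtracting a constant. For stationary systems it gives the theorem of Walters and Renault, with Bowen's condition in place of Walters' condition. For non-stationary systems, the statement in Renault's 2002 preprint is false. We give a counterexample, and we prove the statement under an additional hypothesis which is also necessary.
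\end{abstract}

\section{Introduction}

The uniqueness of KMS states on the C$^*$-algebra of an expansive map rests on a part of the Perron-Frobenius-Ruelle theorem, the uniqueness of the eigenmeasure of the transfer operator (see \cite{kr}). This was proved by P.~Walters, first under the condition which bears his name \cite{wal78}, then under the weaker condition of Bowen \cite{wal01}. J.~Renault \cite{ren} recast it as a question on approximately proper (AP) equivalence relations. The purpose of this note is to simplify the proof.

Let $D$ be a continuous positive cocycle on an AP equivalence relation $R$ on a compact space $X$. One calls $D$ \emph{uniquely ergodic} if it is the Radon-Nikodym derivative of exactly one quasi-invariant probability measure. The main theorem of \cite{ren}, Theorem 6.1, asserts that this is so when $R$ is minimal and defined by a sequence of local homeomorphisms of $X$ onto itself, and $D$ satisfies Walters' condition. Its Corollary 6.2 is the stationary case, where there is a single map and a single potential.\footnote{All references to \cite{ren} are to the arXiv version of November 2002. We have not compared it with the journal version.}

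This theorem cannot be proved as it is printed, because an inhomogeneous Ising chain contradicts it (Example \ref{ising}). We prove its conclusion in all the cases where that conclusion holds. Theorem \ref{main} gives unique ergodicity under Bowen's condition and a quantitative form (M) of minimality. In the stationary case (M) follows from minimality, so that we obtain Corollary 6.2 of \cite{ren} in full, under weaker assumptions (Corollary \ref{stationary}). In the general setting of Theorem 6.1 of \cite{ren}, (M) is necessary as well as sufficient (Proposition \ref{necessary}).

The earlier arguments closest to ours fall into three groups. Those of \cite{wal78} and \cite{ren} establish equicontinuity, extract a subsequence by Ascoli's theorem and apply a maximum principle. Others construct an invariant cone of regular functions and iterate a contraction in it; see \cite{bow}, and \cite{ch} for non-stationary systems. They require more regularity and give a rate of convergence, which we do not. The third method, the shortest we know under bounded distortion, comes from one-dimensional statistical mechanics (\cite{blp}, Section 8.3 of \cite{geo}, and \cite{cls} for Ruelle operators). One shows that any two boundary conditions give comparable weights to cylinders, extends the comparison to tail events, and uses the characterization of extremal Gibbs measures by tail triviality.\footnote{For the full shift, a direct comparison of boundary conditions is proposed in \cite{cl}. It uses that the oscillation of the $n$-th Birkhoff sum on cylinders of length $n$ tends to $0$. Walters' condition does not give this, as the potential $x_1x_2$ on $\{-1,1\}^{\bf N}$ shows.}

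We keep only half of this comparison, made against one boundary condition at each level, and we replace the measure theory by a subtraction. The proof of Theorem \ref{main} uses only finite sums and limits of real sequences, and it gives existence, uniqueness and uniform convergence together. Its ingredients have classical sources. The inequality is a minorization in the manner of Doeblin. Bounding an iterate from below by means of a neighborhood of a maximum point is a standard step in the cone method (see \cite{ch}). Subtracting the infimum is the device by which Liouville's theorem is deduced from Harnack's inequality. What we contribute is their combination in this short form, and the correction of the statement.

Section 2 fixes the notation and proves the two elementary facts that we need. Section 3 contains the theorem and its proof. Section 4 checks its hypotheses for stationary systems. Section 5 gives the counterexample and the necessity of (M). The last section deduces the statement on the Ruelle operator. No result of \cite{ren} is used.

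\section{Cocycles on AP equivalence relations}

All spaces are compact Hausdorff, and $C(X)$ is the space of real continuous functions on $X$. An \emph{entourage} is a neighborhood of the diagonal in $X\times X$. We are given a sequence of surjective local homeomorphisms
$$X=X_0\rightarrow X_1\rightarrow X_2\rightarrow\ldots$$
By compactness, they are finite covering maps. For $m\ge n$ we write $\pi_{m,n}:X_n\rightarrow X_m$ for the composite map, and $\pi_n=\pi_{n,0}$. The associated AP equivalence relation $R$ is the increasing union of the compact open subrelations
$$R_n=\{(x,x')\in X\times X:\pi_n(x)=\pi_n(x')\}.$$
It is \emph{minimal} if all its classes are dense.

Let $D:R\rightarrow{\bf R}_+^*$ be a continuous cocycle. A \emph{sequence of potentials} of $D$ is a sequence of strictly positive functions $g_n\in C(X)$ such that $D(x,x')=g_n(x)/g_n(x')$ on $R_n$. We fix one. For $m\ge n$, the ratio $g_m/g_n$ is constant on the fibers of $\pi_n$, hence of the form $g_{m,n}\circ\pi_n$. Put
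$$L_nf(y)=\sum_{\pi_n(x)=y}g_n(x)f(x),\qquad L_{m,n}u(z)=\sum_{\pi_{m,n}(y)=z}g_{m,n}(y)u(y),$$
so that $L_m=L_{m,n}L_n$. The partition functions and the expectations are
$$Z_n=L_n1,\qquad E_nf=\frac{L_nf}{Z_n},\qquad P_nf=(E_nf)\circ\pi_n .$$
The operators $E_n$ and $P_n$ are positive and unital, preserve continuity, and do not depend on the choice of the potentials. Since $L_nP_n=L_n$, we have
\begin{equation}\label{tower}
E_mP_n=E_m\qquad(m\ge n).
\end{equation}
Therefore the values of $E_mf$ lie between the minimum and the maximum of $E_nf$. For $f\in C(X)$ we can thus define
$$f_-=\lim_n\,\min E_nf,\qquad f_+=\lim_n\,\max E_nf .$$
The first sequence increases, the second decreases, and $f_-\le f_+$.

\begin{defn}
We denote by $S_D(X)$ the set of quasi-invariant probability measures with Radon-Nikodym derivative $D$. Explicitly, $\mu\in S_D(X)$ if, for all $n$ and all $F\in C(R_n)$,
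\begin{equation}\label{RN}
\int\sum_{x'}F(x,x')\,d\mu(x)=\int\sum_{x}F(x,x')D(x,x')\,d\mu(x'),
\end{equation}
where the sums run over $R_n$-classes. The cocycle $D$ is \emph{uniquely ergodic} if $S_D(X)$ has exactly one element.
\end{defn}

The following facts are well known (see \cite{bd} or Section 3 of \cite{ren}).

\begin{prop}\label{basic}
\begin{enumerate}
\item[(i)] A probability measure $\mu$ is in $S_D(X)$ if and only if $\mu\circ P_n=\mu$ for all $n$.
\item[(ii)] $D$ is uniquely ergodic if and only if $f_-=f_+$ for all $f\in C(X)$. In that case $E_nf$ tends uniformly to $\mu(f)$, where $S_D(X)=\{\mu\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The potential $\rho_n=g_n/(Z_n\circ\pi_n)$ has sum $1$ on each $R_n$-class. For $F(x,x')=\rho_n(x')f(x')$, equation \eqref{RN} reads $\mu(P_nf)=\mu(f)$. Conversely, the two integrands in \eqref{RN} have the same image under $P_n$: on a given class, both images equal $\sum_{x,x'}\rho_n(x)F(x,x')$.

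(ii) If $f_-=f_+$ for all $f$, then $E_nf$ tends uniformly to a constant $\mu(f)$. This defines a probability measure $\mu$, and $\mu\circ P_n=\mu$ by \eqref{tower}. Any $\nu\in S_D(X)$ satisfies $\nu(f)=\nu(P_nf)\rightarrow\mu(f)$.

For the converse, which is needed only in Sections 5 and 6, let $y_n$ be a minimum point of $E_nf$. By \eqref{tower}, a weak$^*$ cluster point $\nu$ of the probability measures $u\mapsto E_nu(y_n)$ belongs to $S_D(X)$, and $\nu(f)=f_-$. In the same way, some element of $S_D(X)$ takes the value $f_+$ at $f$.
\end{proof}

\section{Unique ergodicity}

We say that a sequence $(\Delta_n)$ of subsets of $X\times X$ \emph{shrinks} if each entourage contains $\Delta_n$ for all large $n$. For each $n$, let ${\cal V}_n$ be a finite cover of $X_n$ by non-empty open sets.

\begin{defn}\label{bowen}
The potentials $(g_n)$ satisfy \emph{Bowen's condition} with respect to $({\cal V}_n)$ if there are a constant $C$ and a shrinking sequence $(\Delta_n)$ with the following property. Whenever $y$ and $y'$ lie in the same $V\in{\cal V}_n$, there is a bijection $x\mapsto x'$ from $\pi_n^{-1}(y)$ onto $\pi_n^{-1}(y')$ such that
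$$(x,x')\in\Delta_n\qquad\hbox{and}\qquad g_n(x)\le C\,g_n(x').$$
\end{defn}

\begin{defn}\label{mixing}
They satisfy \emph{condition} (M) if there are $\theta>0$ and an infinite set $I\subset{\bf N}$ with the following property. For each $n\in I$, there are a maximum point $y_n$ of $Z_n$, a set $V\in{\cal V}_n$ containing $y_n$, and an integer $m\ge n$ such that
$$L_{m,n}1_V\ge\theta\,L_{m,n}1 .$$
\end{defn}

\begin{rem}\label{practical}
Condition (M) holds, with $\theta=1/K$, if for infinitely many $n$ there is $m\ge n$ such that $\pi_{m,n}$ maps every $V\in{\cal V}_n$ onto $X_m$ and $L_{m,n}1\le K\min g_{m,n}$. Indeed, every fiber of $\pi_{m,n}$ then meets $V$, so that $L_{m,n}1_V\ge\min g_{m,n}$.
\end{rem}

\begin{thm}\label{main}
Let $D$ be a continuous cocycle on an AP equivalence relation on a compact space $X$. Assume that a sequence of potentials of $D$ satisfies Bowen's condition and condition {\rm (M)} with respect to the same covers. Then $D$ is uniquely ergodic, and $E_nf$ converges uniformly to a constant for every $f\in C(X)$.
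\end{thm}

\begin{proof}
Let $h\in C(X)$ be strictly positive. For $n\in I$ large enough, we have $h(x)\le 2h(x')$ on $\Delta_n$. Take $y_n$, $V$ and $m$ as in (M). Summing along the bijections of Definition \ref{bowen} gives the first of the inequalities
$$L_nh\ge\frac{L_nh(y_n)}{2C}\,1_V,\qquad Z_n\le Z_n(y_n),$$
and the second is the choice of $y_n$. Apply $L_{m,n}$ to both and divide. With $\kappa=\theta/(2C)$, we get $E_mh\ge\kappa\,E_nh(y_n)$ at every point of $X_m$. Hence
\begin{equation}\label{key}
h_-\ge\kappa\,\limsup_{n\in I}E_nh(y_n).
\end{equation}

Now let $f\in C(X)$ and $t<f_-$. For $k$ large, $h=P_kf-t$ is strictly positive, and $E_nh=E_nf-t$ for $n\ge k$ by \eqref{tower}. Thus \eqref{key} gives
$$f_--t\ge\kappa\,\bigl(\limsup_{n\in I}E_nf(y_n)-t\bigr).$$
Letting $t$ increase to $f_-$, we obtain $\limsup_{n\in I}E_nf(y_n)\le f_-$. The same inequality for $-f$ reads $\liminf_{n\in I}E_nf(y_n)\ge f_+$. Therefore $f_-=f_+$, and Proposition \ref{basic} applies.
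\end{proof}

\section{Stationary systems}

Let $T:X\rightarrow X$ be a surjective local homeomorphism and let $g\in C(X)$ be strictly positive. We take $X_n=X$ and $\pi_{m,n}=T^{m-n}$, and we write $R=R(X,T)$. The \emph{stationary cocycle} of $g$ is defined by the potentials
$$g_n(x)=g(x)g(Tx)\cdots g(T^{n-1}x).$$
Then $L_n={\cal L}^n$ and $L_{m,n}={\cal L}^{m-n}$, where ${\cal L}f(y)=\sum_{Tx=y}g(x)f(x)$ is the Ruelle operator. Given an entourage $\Delta$, we put
$$\Delta_n=\{(x,x'):(T^kx,T^kx')\in\Delta\ \hbox{ for }0\le k<n\}.$$

\begin{cor}\label{stationary}
Assume that:
\begin{enumerate}
\item[(i)] $R(X,T)$ is minimal;
\item[(ii)] there are an entourage $\Delta$ and a constant $C$ such that $\bigcap_n\Delta_n$ is the diagonal and, for all $n$, $g_n(x)\le C\,g_n(x')$ on $\Delta_n$.
\end{enumerate}
Then the stationary cocycle of $g$ is uniquely ergodic, and ${\cal L}^nf/{\cal L}^n1$ converges uniformly to a constant for every $f\in C(X)$. The same is true if {\rm (ii)} holds for $(T^M,g_M)$ instead of $(T,g)$, for some $M\ge1$.
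\end{cor}

\begin{proof}
Replacing $\Delta$ by a smaller entourage, we may assume that it is closed. The $\Delta_n$ are then closed entourages which decrease to the diagonal, so they shrink by compactness.

Cover $X$ by open sets $W$, evenly covered by $T$, whose sheets $U$ satisfy $U\times U\subset\Delta$. Choose $p$ such that $\Delta_p\subset\bigcup W\times W$. If $(y,y')\in\Delta_q$ with $q\ge p$, the sheets match $T^{-1}y$ with $T^{-1}y'$ by pairs belonging to $\Delta_{q+1}$. By induction, if $(y,y')\in\Delta_p$, then $T^{-n}y$ is matched with $T^{-n}y'$ by pairs belonging to $\Delta_{p+n}\subset\Delta_n$. So Bowen's condition holds with ${\cal V}_n={\cal V}$, where ${\cal V}$ is any finite cover by non-empty open sets such that $V\times V\subset\Delta_p$.

By minimality, for $V\in{\cal V}$ the open sets $T^{-n}(T^nV)$ increase to $X$. By compactness, there is $N$ such that $T^NV=X$ for all $V\in{\cal V}$. Remark \ref{practical} gives (M), with $m=n+N$ and $K=\max Z_N/\min g_N$, and the theorem applies.

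Finally, $(T^M,g_M)$ defines the same relation and the same cocycle as $(T,g)$, and the same numbers $f_-$ and $f_+$.
\end{proof}

\begin{rem}
Walters' condition for $g$ (Definition 6.1 of \cite{ren}) requires (ii) with $C$ arbitrarily close to $1$. Thus the corollary contains Corollary 6.2 of \cite{ren}, whose separate assumption on the existence of a generator is not needed. It applies to every exact, positively expansive local homeomorphism and every potential satisfying Bowen's condition in the usual metric sense, which is the setting of \cite{wal01} and \cite{kr}.
\end{rem}

\section{Almost stationary systems}

In Theorem 6.1 of \cite{ren}, $X_n=X$ for all $n$, but the maps and the local potentials $g_{n,n-1}$ may depend on $n$. Walters' condition is then expressed by means of a \emph{generator} with constant base (Definition 6.2 of \cite{ren}). Such a generator provides a finite open cover ${\cal V}$ of $X$ and, for all $n$ and $V\in{\cal V}$, a partition of $\pi_n^{-1}(V)$ into open sheets $U$ which $\pi_n$ maps homeomorphically onto $V$. These sheets are obtained by composing sheets of the maps $\pi_{k,k-1}$, and the sets $\Delta_n=\bigcup U\times U$ shrink. The condition is that, for every $\epsilon>0$, the generator and the potentials can be chosen so that
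$$|g_n(x)/g_n(x')-1|\le\epsilon\quad\hbox{on }\Delta_n,\quad\hbox{for all }n.$$
Taking $\epsilon=1$ and matching points which lie in the same sheet, we see that it implies Definition \ref{bowen}, with $C=2$ and ${\cal V}_n={\cal V}$.

Together with minimality, this does not suffice for unique ergodicity. The reason is the known phase transition of Ising chains with growing couplings (see Section 6.1 of \cite{geo}, and \cite{miy}).

\begin{ex}\label{ising} {\it An inhomogeneous Ising chain.}
Let $X$ be the space of sequences $x=x_0x_1\ldots$ of zeros and ones, and let $\pi_n=T^n$, where $T$ is the shift. The relation $R$ is tail equivalence, which is minimal. Put $t_k=2^{-k}$ and
$$g_n(x)=\prod_{k\in J_n(x)}t_k,\qquad J_n(x)=\{k:1\le k\le n,\ x_{k-1}\ne x_k\}.$$
Since $g_n/g_{n-1}$ depends only on $T^{n-1}x$, these are the potentials of a continuous cocycle $D$. The cylinders of length one, with the cylinders of length two as sheets of $T$, form a generator. The sheets of $T^n$ are the cylinders of length $n+1$, and $g_n$ is constant on each of them. So Walters' condition holds, even with $\epsilon=0$.

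Let $f(x)=(-1)^{x_0}$. The map $x\mapsto J_n(x)$ is a bijection from $T^{-n}y$ onto the set of subsets of $\{1,\ldots,n\}$, and $f(x)=(-1)^{y_0+|J_n(x)|}$ on $T^{-n}y$. Therefore
$$E_nf(y)=(-1)^{y_0}\prod_{k=1}^n\frac{1-t_k}{1+t_k}.$$
As $\sum t_k<\infty$, the products have a strictly positive limit. Hence $f_-<0<f_+$, and $D$ is not uniquely ergodic by Proposition \ref{basic}.
\end{ex}

\begin{rem}
The proof in \cite{ren} asserts that, if $E_{n_k}f$ converges to $f^*$, then $E_{m+n_k}f$ converges to $E_mf^*$. This step fails in the example, where $E_nf$ converges to a function $f^*$ with $E_1f^*=f^*/3\ne f^*$. The cocycle $D$ is a quasi-product cocycle on the stationary Bratteli diagram given by the $2\times2$ matrix of ones, so it also contradicts Corollary 6.4 of \cite{ren}. Up to scalar factors, its weight matrices are of the form considered by Fack and Mar\'echal (Example 4.1 of \cite{ren}).
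\end{rem}

If $R$ is minimal, the compactness argument of Section 4 gives, for each $n$, an integer $m$ and a constant $\theta_n>0$ such that $L_{m,n}1_V\ge\theta_nL_{m,n}1$ for all $V\in{\cal V}_n$. Condition (M) asks for a constant independent of $n$, for one suitable $V$ at infinitely many levels. This uniformity is exactly what is missing.

\begin{prop}\label{necessary}
Assume that the potentials $(g_n)$ of $D$ satisfy Bowen's condition with respect to covers ${\cal V}_n$ having at most $q$ elements, as they do in Theorem 6.1 of \cite{ren}. Then $D$ is uniquely ergodic if and only if the normalized potentials $\rho_n=g_n/(Z_n\circ\pi_n)$ satisfy {\rm (M)} with respect to these covers.
\end{prop}

\begin{proof}
For $y,y'$ in the same $V\in{\cal V}_n$, summation gives $Z_n(y')\le C\,Z_n(y)$. So $(\rho_n)$ satisfies Bowen's condition with the constant $C^2$, and (M) is sufficient by Theorem \ref{main}.

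Conversely, suppose that $S_D(X)=\{\mu\}$, and form the operators with the potentials $\rho_n$. Then $Z_n=1$ and $L_{m,n}1=1$; in particular, every point is a maximum point of $Z_n$. Fix $n$ and a partition of unity $(\varphi_V)$ subordinate to ${\cal V}_n$. Some $V$ satisfies $\mu(\varphi_V\circ\pi_n)\ge1/q$. We have
$$L_{m,n}1_V\ge L_{m,n}\varphi_V=E_m(\varphi_V\circ\pi_n).$$
By Proposition \ref{basic}, the right-hand side tends uniformly to $\mu(\varphi_V\circ\pi_n)$ as $m\rightarrow\infty$. Thus (M) holds with $\theta=1/(2q)$.
\end{proof}

\section{Application to the Ruelle operator}

We return to the notation of Section 4, and recover Proposition 7.2 of \cite{ren}.

\begin{prop}
Assume that the stationary cocycle $D$ of $g$ is uniquely ergodic, for example under the hypotheses of Corollary \ref{stationary}. Then the element $\mu$ of $S_D(X)$ is the only probability measure which is an eigenvector of ${\cal L}^*$.
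\end{prop}

\begin{proof}
For $f\in C(X)$ we have $E_{n+1}f=E_n({\cal L}f)/E_n({\cal L}1)$. In the limit, this gives $\mu({\cal L}f)=\mu({\cal L}1)\,\mu(f)$, so $\mu$ is an eigenvector. If a probability measure $\nu$ is an eigenvector, then $\nu(f)=\nu({\cal L}^nf)/\nu({\cal L}^n1)$ lies between $\min E_nf$ and $\max E_nf$ for all $n$. Hence $\nu=\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bow} R.~Bowen: {\it Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Mathematics {\bf 470}, Springer-Verlag, 1975.

\bibitem{blp} J.~Bricmont, J.~L.~Lebowitz and C.-E.~Pfister: {\it On the equivalence of boundary conditions}, J. Statist. Phys. {\bf 21} (1979), 573--582.

\bibitem{bd} G.~Brown and A.~H.~Dooley: {\it Odometer actions on G-measures}, Ergodic Theory Dynam. Systems {\bf 11} (1991), 279--307.

\bibitem{cl} L.~Cioletti and A.~O.~Lopes: {\it Interactions, specifications, DLR probabilities and the Ruelle operator in the one-dimensional lattice}, arXiv:1404.3232.

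\bibitem{cls} L.~Cioletti, A.~O.~Lopes and M.~Stadlbauer: {\it Ruelle operator for continuous potentials and DLR-Gibbs measures}, arXiv:1608.03881.

\bibitem{ch} V.~Climenhaga and G.~Hemenway: {\it A nonstationary Ruelle-Perron-Frobenius theorem}, arXiv:2509.25467.

\bibitem{geo} H.-O.~Georgii: {\it Gibbs measures and phase transitions}, de Gruyter Studies in Mathematics {\bf 9}, 1988.

\bibitem{kr} A.~Kumjian and J.~Renault: {\it KMS states on C$^*$-algebras associated to expansive maps}, arXiv:math/0305044.

\bibitem{miy} M.~Miyamoto: {\it Phase transition in one-dimensional Ising models with spatially inhomogeneous potentials}, J. Math. Kyoto Univ. {\bf 24} (1984), 679--688.

\bibitem{ren} J.~Renault: {\it The Radon-Nikodym problem for approximately proper equivalence relations}, arXiv:math/0211369, version of November 2002.

\bibitem{wal78} P.~Walters: {\it Invariant measures and equilibrium states for some mappings which expand distances}, Trans. Amer. Math. Soc. {\bf 236} (1978), 121--153.

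\bibitem{wal01} P.~Walters: {\it Convergence of the Ruelle operator for a function satisfying Bowen's condition}, Trans. Amer. Math. Soc. {\bf 353} (2001), 327--347.

\end{thebibliography}
\end{document}
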